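\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype,hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Gnp}{{\mathcal G}_{n,p}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title{Sharp threshold for $H$-percolation, for almost every $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp threshold for $H$-bootstrap percolation on the
Erd{\H{o}}s--R{\'e}nyi graph, including its leading constant, for almost
every graph $H$. The same theorem applies to every complete hypergraph of
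uniformity at least $3$. It shows that the critical window is polynomially
narrow. We also find the asymptotic number of rounds taken just above the
threshold. These last two results are new even for the cliques $K_r$, $r\ge5$.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

In many networks, a missing link tends to appear once enough of the structure
around it is in place. A basic model of this effect goes back to
Bollob\'as~\cite{B68}. Fix a graph $H$. Starting with a graph $G$, add any
edge that creates a new copy of $H$, and continue for as long as possible.
The result is the {\it closure} $\cl{G}$. We call $G$ {\it closed} if
$\cl G=G$, and say that it {\it percolates} if $\cl G$ is complete.
Balogh, Bollob\'as and Morris~\cite{BBM12} began the study of
\[
p_c(n,H)=\inf\{p>0:\P(\cl{\Gnp}=K_n)\ge1/2\}.
\]
They asked for its value for general $H$, and for which $H$ the threshold is
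sharp.

For cliques the answer is known. The case $K_3$ is connectivity \cite{ER59}.
Kolesnik~\cite{K22}, building on work with Angel \cite{AK18,AK21}, proved that
$p_c(n,K_4)\sim1/\sqrt{3n\log n}$. Bartha, Kolesnik, Kronenberg and
Peled~\cite{BKKP25} found the sharp threshold for $K_r$, $r\ge5$. For general
$H$, Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and
Zhukovskii~\cite{KMNPPZ26} have expressed $p_c$ through a variational problem,
up to poly-logarithmic factors. For a typical $H$ the exponent of $p_c$ is
explicit \cite{BK24,BKK24}, but to our knowledge neither its order of
magnitude nor its sharpness has been established. We settle both.

\begin{thm}\label{T_typical}
The following holds for a proportion of the graphs $H$ on $r$ labelled
vertices that tends to $1$ as $r\to\infty$. The $H$-percolation threshold is
sharp and, if $H$ has $h+1$ edges, then as $n\to\infty$,
\[
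p_c(n,H)\sim(h-1)\left(2(h+1)h^h\,n^{r-2}\right)^{-1/(h-1)}.
\]
\end{thm}

This is a special case of a theorem on $u$-uniform hypergraphs, $u\ge2$. The
definitions above make sense for them, and from now on we call them simply
graphs. Thus $K_n$ and $\Gnp$ are the complete and the binomial random
$u$-uniform graphs on $[n]$. Suppose that $H$ has $r>u$ vertices, none of them
isolated, and $h+1$ edges. Put
\[
s=r-u,\qquad \lambda=(h-1)/s .
\]
A {\it base} is a copy of $H$ with one edge removed. A {\it cell} is a copy of
$\cl H$. A cell $c$ is {\it glued} to a graph $X$ if their common vertices
form a single edge, which belongs to both.

\begin{defn}\label{D_tame}
We call $H$ \emph{tame} if:
\begin{enumerate}[nolistsep,label=(T\arabic*)]
\item $\lambda>1$, and every vertex set $A$ with $u<|A|<r$ spans fewer than
$\lambda(|A|-u)+1$ edges of $H$.
\item Whenever a cell $c$ is glued to a graph $X$, every base in $X\cup c$
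lies in $X$ or in $c$.
\end{enumerate}
\end{defn}

For $u=2$, condition (T1) says that $H$ is {\it strictly balanced}, in the
sense of \cite{BBM12,BK24}. Let $s!\,\kappa$ be the number of bases $B$ on the
vertex set $[r]$ for which $[u]\in\cl B\setminus B$. If $H$ is closed, then
$\kappa=u!(h+1)/|{\rm Aut}(H)|$. Finally, put
\[
\alpha=h^h/(h-1)^{h-1},\qquad \gamma=(\alpha\kappa)^{1/s}.
\]

\begin{thm}\label{T_main}
If $H$ is tame, then there is a $\delta>0$ such that
\[
\P(\cl{\Gnp}=K_n)\to
\begin{cases}
0&\text{if }\gamma np^\lambda\le1-n^{-\delta},\\
1&\text{if }\gamma np^\lambda\ge1+n^{-\delta}.
\end{cases}
\]
In particular, $p_c(n,H)=(1+O(n^{-\delta}))(\gamma n)^{-1/\lambda}$.
\end{thm}

The following examples are verified in Appendix~\ref{A_tame}. The first of
them gives Theorem~\ref{T_typical}.

\begin{prop}\label{P_ex}
The following are tame, where $u=2$ except in {\rm(ii)}.
\begin{enumerate}[nolistsep,label={\rm(\roman*)}]
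\item Almost every graph on $r$ vertices, as $r\to\infty$. Moreover, almost
every graph is closed and has $\kappa=2(h+1)$.
\item Every complete $u$-uniform graph with $r>u\ge3$.
\item Every graph of minimum degree greater than $r/2+1$.
\item $K_{a,b}$, for $3\le a\le b<a^2-3a+4$.
\item Every $d$-regular graph, with $d\ge3$ and $r\ge5$, in which each cut with
at least two vertices on both sides has at least $2d-2$ edges.
\end{enumerate}
\end{prop}

Part (iii) contains the threshold of \cite{BKKP25}, and $K_4$ shows that its
inequality has to be strict. The case $r=u+1$ of (ii) is the threshold for
stacked triangulations, which Lubetzky and Peled~\cite{LP23} found using
algebraic shifting. The other cases of (ii) appear to be new, and they show
that $K_3$ and $K_4$ are the only complete graphs, of any uniformity, for
which the formula in Theorem~\ref{T_main} fails. Part (iv) removes the
logarithmic gap in the bounds of \cite{BC22,BK24}. For instance,
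$p_c(n,K_{3,3})\sim7\cdot2^{-22/7}n^{-4/7}$.

\subsection{Outline}\label{S_out}

An edge can be added by a base, each of whose edges is present or is added by
a base of its own, and so on. If each base brings in $s$ new vertices, the
result is a {\it tree witness}, as in \cite{BKKP25,LP23}. Their expected
number changes from exponential decay to exponential growth at
$\gamma np^\lambda=1$. The main difficulty is to show that no other way of
adding edges matters.

A graph that adds an edge has at least as many edges as a tree witness on the
same vertices \cite{BBM12,BK24}. However, one surplus edge can set off a
cascade of further additions at no extra cost. For cliques, these cascades are
controlled in \cite{BKKP25} by splitting the graph into a bad part and tree
parts, and comparing with a variant of $(r-2)$-neighbor bootstrap percolation.
We use a splitting of the same kind, but do not follow the cascade. Instead,
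we enclose the graph in a larger one, called a {\it frame}, that is easily
seen to be closed. A frame is a complete graph, its {\it core}, together with
tree-like unions of cells, each attached along one or two edges.

In Section~\ref{S_CP} we show, using an analogue of the clique process of
\cite{BBM12}, that $\chi$ surplus edges require a core of only $O(\chi+1)$
vertices. In Section~\ref{S_comb} we deduce that each surplus edge increases
the number of possibilities by at most a power of the number of vertices. This
is outweighed by the factor $p$ that it costs. The plan of isolating a core,
outside of which growth is of the simplest kind, is that of \cite{K22}. The
same count bounds the correlations between tree witnesses, so it yields both
halves of Theorem~\ref{T_main} (see Section~\ref{S_proof}).

The proof also describes the process on either side of the threshold. Below
it, very little happens. For cliques at a fixed distance from the threshold,
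the first claim in the next result is proved in \cite{BKKP25} (see also
\cite{LP23}). The second contrasts with $K_4$, where cliques of logarithmic
size appear \cite{K22}.

\begin{thm}\label{T_sub}
Let $H$ be tame and let $\delta>0$ be small. Suppose that
$\gamma np^\lambda\le1-n^{-\delta}$ and $\gamma np^\lambda\to y_0\in(0,1]$.
Then the number of edges in $\cl{\Gnp}$, divided by $p\binom nu$, converges in
probability to the least positive root $\rho\le h/(h-1)$ of
$\rho=1+y_0^s\rho^h/\alpha$. With high probability, all cliques in $\cl{\Gnp}$
have size bounded by a constant that depends only on $H$.
\end{thm}

Just above the threshold, the process is slow. In one {\it round}, we add at
once every edge that creates a new copy of $H$.

\begin{thm}\label{T_time}
Let $H$ be tame and closed, and let $\delta>0$ be small. Suppose that
$\gamma np^\lambda=1+\eps$, where $n^{-\delta}\le\eps\le(\log n)^{-5}$. Then,
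with high probability, $\Gnp$ percolates in
\[
(\pi+o(1))\sqrt{\frac{2h}{(h-1)s\,\eps}}
\]
rounds.
\end{thm}

\subsection{Discussion}

The time of $K_r$-percolation was studied by Gunderson, Koch and
Przykucki~\cite{GKP17}, at densities where it is $O(\log\log n)$.
Theorem~\ref{T_time} is closer in spirit to the near-critical slowdown of
neighbor bootstrap percolation on $\Gnp$, found by Janson, {\L}uczak, Turova
and Vallier~\cite{JLTV12}.

Fluctuations in the number of edges force the critical window to have relative
width at least of order $(n^up_c)^{-1/2}$. So the polynomial bound in
Theorem~\ref{T_main} is of the right form, although our $\delta$ is small. We
expect that $(n^up_c)^{-1/2}$ is the true order, but do not prove this. Nor do
we treat graphs that are not tame. As $K_4$ shows, other mechanisms can then
take over.

\section{The cell process}\label{S_CP}

Until the appendices, $H$ is tame. We identify a graph $X$ with its edge set,
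write $V(X)$ for the union of its edges, and put $v(X)=|V(X)|$. The subgraph
induced by $A$ is $X[A]$, and the complete graph on $A$ is $K[A]$. The letter
$C$ denotes constants that depend only on $H$, and may change between
occurrences.

Deleting a vertex of $H$ leaves at most $\lambda(s-1)+1=h-\lambda$ edges, so
all degrees in $H$ are at least $3$. Hence a base has $r$ vertices, and the
dynamics never reach a new vertex. The closure of a base is a cell, and a cell
is the closure of every base it contains. A graph is closed if and only if it
contains the closure of each of its bases. By (T1), for a base $B$ and
$A\subset V(B)$ with $|A|\ge u$,
\begin{equation}\label{E_bal}
|B[A]|\le\lambda(|A|-u)+1,\quad\text{with strict inequality if }u<|A|<r.
\end{equation}
We often use that $\lambda$ is a multiple of $1/s$, so that strict
inequalities of this type hold with a gap of at least $1/s$.

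\subsection{Frames}

A {\it cactus} is a graph obtained from a single edge by gluing on cells, one
at a time. Its {\it incidence tree} has a node for each of its edges and each
of these cells, and every cell is adjacent to its edges. By induction, this is
a tree, and
\begin{equation}\label{E_RIP}
\text{the nodes that contain a given vertex form a subtree.}
\end{equation}
It follows that any subtree that includes all edges of each of its cells
defines a cactus, which can be grown from any one of its edges. By (T2), every
base in a cactus lies in one of its cells. So a cactus is closed, and it
determines its cells.

\begin{defn}
A \emph{frame} consists of a vertex set $Q$, the \emph{core}, and a family of
cacti, the \emph{pieces}, such that:
\begin{enumerate}[nolistsep,label=(\roman*)]
\item Each piece $P$ has one or two distinguished edges, its \emph{ends}. Each
end lies in exactly one cell of $P$, and $V(P)\cap Q$ is the union of the
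ends.
\item No vertex outside $Q$ lies in two pieces.
\end{enumerate}
As a graph, the frame is the union of $K[Q]$ and the pieces.
\end{defn}

Frames resemble the protrusion decompositions used in algorithmic graph theory
\cite{BFLPST16}. A cactus can be regarded as a frame whose core is any one of
its edges, the pieces being the branches of the incidence tree at that edge.

A piece with two ends $f\ne g$ is a {\it bridge}. Its {\it spine} is the path
\[
f=f_0,\ c_1,\ f_1,\ \ldots,\ c_m,\ f_m=g
\]
in its incidence tree, and the $f_i$ are its {\it hinges}. By \eqref{E_RIP},
every hinge contains $f\cap g$. The bridge is {\it short} if some set of at
most $r$ vertices outside $f\cap g$ meets every hinge. A frame with no short
bridge is {\it taut}. The {\it weight} of a frame is
\[
|Q|+\sum_{\rm bridges}L^{u-|f\cap g|},\qquad\text{where }L=2r^2 .
\]

\begin{lemma}\label{L_closed}
In a taut frame:
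\begin{enumerate}[nolistsep,label={\rm(\roman*)}]
\item The only edges of a piece that lie in $K[Q]$ are its ends.
\item Every base lies in $K[Q]$ or in a cell of a piece. In particular, the
frame is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear for a piece with one end. In a bridge, any other edge inside
$f\cup g$ contains some $w\in f\setminus g$ and $w'\in g\setminus f$. By
\eqref{E_RIP}, the nodes containing $w$ or $w'$ then form a subtree that
includes $f$ and $g$. So $\{w,w'\}$ meets every hinge, and the bridge is
short.

(ii) Let $B$ be a base in the frame. Each bridge has a hinge $f'$ with
$f'\cap V(B)\subset f\cap g$. Split its incidence tree into two subtrees that
share only the node $f'$, one containing $f$ and the other $g$. These define
cacti $P^f$ and $P^g$. In $P^f$, replace the vertices of $f'\setminus f$ by
new vertices. In $P^g$, replace those of $f'\setminus g$ by other new
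vertices. By \eqref{E_RIP}, the two cacti now meet $Q$ in exactly $f$ and $g$,
respectively, and are disjoint outside $Q$.

After doing this for all bridges, we have a graph obtained from $K[Q]$ by
gluing on cells, one at a time. It contains $B$, since no vertex of $B$ was
replaced. By (T2) and induction, $B$ lies in $K[Q]$ or in one of these cells.
In the latter case the cell has vertex set $V(B)$, so it is a cell of the
original frame.
\end{proof}

Next, we describe how to enlarge the core. Let $c$ be a cell on the spine of a
bridge $P$, or any cell of a piece $P$ with one end. To {\it absorb} $c$, add
$V(c)$ to $Q$, and delete $c$ and its edges from the incidence tree of $P$.
Each remaining component hangs from one edge of $c$, and contains at most one
end of $P$. The component, together with that edge of $c$, becomes a new
piece. Its ends are that edge and the end of $P$ that it contains, if any. By
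\eqref{E_RIP}, the result is a frame. It has the same vertices as before, and
contains the old frame as a graph.

\begin{lemma}\label{L_absorb}
\leavevmode
\begin{enumerate}[nolistsep,label={\rm(\roman*)}]
\item An absorption increases the weight by at most $C$. Any vertex can be
brought into the core by at most two absorptions.
\item A frame that is not taut can be made taut, with smaller weight, by
absorbing cells on spines of bridges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An absorption adds at most $r$ vertices to $Q$ and creates at most two
bridges. Suppose that the given vertex lies in a cell $c$ of a bridge, off its
spine. Absorb a spine cell nearest to $c$. Then $c$ lies in a piece with one
end, and can be absorbed. In the other cases one absorption is enough.

(ii) Consider a short bridge, and put $i=u-|f\cap g|\ge1$. The hinges that
contain a given vertex are consecutive. So the hinges can be divided into at
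most $r$ intervals, each with a common vertex outside $f\cap g$. Absorb the
cells that lie between consecutive intervals. Each new bridge corresponds to
an interval, so its ends have more than $|f\cap g|$ common vertices. The term
$L^i$ in the weight is thus replaced by at most $(r-1)r+rL^{i-1}<L^i$. Repeat
until no short bridge remains.
\end{proof}

Let $\omega(W)$ be the least weight of a frame that contains $W$ and has
vertex set $V(W)$. By Lemmas~\ref{L_closed} and~\ref{L_absorb}, a frame that
attains this minimum is taut, and contains $\cl W$.

\subsection{Merging}

The {\it excess} of a graph $W$ is
\[
\chi(W)=|W|-\lambda(v(W)-u)-1 .
\]

\begin{defn}
A \emph{cell process} for $W$ starts with the partition of $W$ into single
edges, and makes the following moves for as long as possible.
\begin{enumerate}[nolistsep,label=(\alph*)]
\item If two parts have at least $u$ common vertices, merge them.
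\item Otherwise, suppose that some base $B$ lies in the union of the closures
of the parts, but not in just one of them. Merge all parts whose closures
contain an edge of $B$.
\end{enumerate}
\end{defn}

The computation of the excess below follows \cite{BBM12,BK24}. The new point
is that it controls $\omega$.

\begin{lemma}\label{L_CP}
Every part $W'$ that occurs in a cell process has $\chi(W')\ge0$. If
$\chi(W')=0$, then $\cl{W'}$ is a cactus. In all cases,
$\omega(W')\le C(\chi(W')+1)$.
\end{lemma}

\begin{proof}
If $\cl{W'}$ is a cactus, then $\omega(W')\le u$. We prove the first two
claims by induction, together with the bound
\begin{equation}\label{E_ind}
\omega(W')\le D(2s\chi(W')-1)\quad\text{if }\chi(W')>0,
\end{equation}
for a large constant $D$. Single edges are cacti of excess $0$. Suppose that
$W'$ is formed by merging $W_1,\ldots,W_q$, where $2\le q\le h$, and put
$\Delta=\chi(W')-\sum\chi(W_i)$.

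In a move (a) with $o\ge u$ common vertices, $\Delta=\lambda(o-u)+1\ge1$.

In a move (b), any two parts share fewer than $u$ vertices. So their closures
are edge-disjoint, and the sets $A_i=V(W_i)\cap V(B)$ satisfy $u\le|A_i|<r$.
Write $v(W')=r+\sum(v(W_i)-|A_i|)-o$, where $o\ge0$ counts repetitions of
vertices outside $V(B)$. Since $|B|=\lambda s+1$, we obtain
\[
\Delta=\lambda o+\sum_{i=1}^q\big(\lambda(|A_i|-u)+1-|B\cap\cl{W_i}|\big).
\]
By \eqref{E_bal}, $\Delta\ge0$. Moreover, if $\Delta=0$, then $o=0$ and each
$A_i$ is an edge of both $B$ and $\cl{W_i}$.

Let $\nu$ be the number of $W_i$ with positive excess.

{\bf Case 1} ($\Delta>0$ or $\nu\ge2$).
In either move, at most $r+\Delta$ vertices lie in more than one $W_i$. Take
an optimal frame for each $W_i$, and bring those of these vertices that it
contains into its core. The union of the cores, with all of the pieces, is a
frame containing $W'$. Hence, for some $C$ that does not depend on $D$,
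\[
\omega(W')\le\sum\omega(W_i)+C(1+\Delta)
\le D\Big(2s\sum\chi(W_i)-\nu\Big)+hu+C(1+\Delta).
\]
If $\Delta>0$ then $\Delta\ge1/s$. So in the present case
$2s\Delta-1+\nu\ge\max\{1,\Delta\}$, and \eqref{E_ind} follows once
$D\ge hu+2C$.

{\bf Case 2} ($\Delta=0$ and $\nu\le1$).
We may assume that $\cl{W_i}$ is a cactus for all $i\ge2$. Then
$P=\cl B\cup\cl{W_2}\cup\cdots\cup\cl{W_q}$ is a cactus that meets $V(W_1)$ in
exactly $A_1$, and the edge $A_1$ lies in just one cell of $P$. If $\nu=0$,
then $\cl{W_1}\cup P$ is a cactus. Being closed, it equals $\cl{W'}$. If
$\nu=1$, take an optimal frame for $W_1$. It contains the edge $A_1$. If
$A_1\subset Q$, add $P$ as a new piece with one end. Otherwise, attach $P$ to
the piece containing $A_1$, keeping the same ends. The weight does not change,
and $\chi(W')=\chi(W_1)$, so \eqref{E_ind} holds.
\end{proof}

\subsection{Consequences}

We apply this to the graphs responsible for adding an edge, or a large clique.

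\begin{defn}
Let $S$ be a vertex set with $|S|=u$ or $|S|>r$. A \emph{derivation} of $K[S]$
from $W$ is a sequence of bases $B_1,\ldots,B_m$, $m\ge0$, such that
\[
B_i\subset X_{i-1}\quad\text{and}\quad K[S]\subset X_m,\qquad\text{where }
X_i=W\cup\cl{B_1}\cup\cdots\cup\cl{B_i}.
\]
The cell $\cl{B_i}$ is said to be \emph{used}. It \emph{needs} the edges of
$B_i$, and \emph{supplies} those edges of $X_i\setminus X_{i-1}$ that lie in
$K[S]$ or are needed by some cell.

We call $W$ a \emph{witness} for $S$ if it has a derivation in which every
used cell supplies an edge, and every edge of $W$ is needed or lies in $K[S]$.
It has \emph{height} at most $\ell$ if, in some such derivation, any sequence
of cells, each supplying an edge needed by the next, has length at most
$\ell$.
\end{defn}

In such a derivation the used cells are distinct, and no cell supplies an edge
that it needs. An edge of $W$ has no supplier, and any other needed edge has
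exactly one.

\begin{lemma}\label{L_frame}
Let $W$ be a witness for $S$, with excess $\chi$. Then $\chi\ge0$, and $\cl W$
is contained in a taut frame on $V(W)$, of weight at most $C(\chi+1)$, whose
core contains $S$. If $\chi=0$ and $|S|=u$, then we can take the core to be
$S$, with no bridges.
\end{lemma}

\begin{proof}
At the end of a cell process for $W$, the closures of the parts pairwise share
fewer than $u$ vertices, and every base in their union lies in one of them. So
their union is closed, and equals $\cl W$.

We claim that $K[S]$ lies in one closure. This is clear if $|S|=u$. If
$|S|>r$, then every $r$-subset of $S$ carries a base, and so lies in the vertex
set of a part. Two $r$-subsets with $r-1\ge u$ common vertices give the same
part, and the claim follows. Going backwards through the derivation, we see
that every used cell lies in this same closure, and then so does every edge of
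$W$. Hence the process ends with the single part $W$, and Lemma~\ref{L_CP}
applies to $W$. This gives $\chi\ge0$ and the last statement.

Take an optimal frame for $W$. Any two vertices of $S\setminus Q$ lie in a
common edge of a piece. So $S\setminus Q$ lies in one piece, and the subtrees
given by \eqref{E_RIP} for its vertices meet pairwise. By the Helly property
of subtrees they have a common node, so $|S\setminus Q|\le r$. Now apply both
parts of Lemma~\ref{L_absorb}.
\end{proof}

\section{Combinatorial bounds}\label{S_comb}

\subsection{Basic estimates}

A {\it tree witness} for an edge $e$ is a graph obtained from $\{e\}$ by a
sequence of {\it steps}. In a step, an edge $f$ of the current graph $T$ is
replaced by a base $B$ with $f\in\cl B\setminus B$ and $V(B)\cap V(T)=f$. We
call $f$ the {\it output} of the step $B$, and the $s$ vertices of
$V(B)\setminus f$ its {\it new vertices}. The {\it order} is the number $k$ of
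steps. A tree witness of order $k$ has $u+sk$ vertices and excess $0$.

The steps form a rooted tree, in which $B'$ is a child of $B$ if the output of
$B'$ is an edge of $B$. Ordering the edges of each base lexicographically, we
obtain a plane $h$-ary tree with $k$ internal nodes, the {\it shape}. The
{\it height} is the largest number of steps on a path from the root.

For $\ell\le\infty$, let $t_k(\ell)$ be the number of shapes of order $k$ and
height at most $\ell$, and let $F_\ell(x)=\sum_kt_k(\ell)x^k$. Then
\begin{equation}\label{E_F}
F_0(x)=1,\qquad F_{\ell+1}(x)=1+xF_\ell(x)^h .
\end{equation}
The $t_k(\infty)$ are the Fuss--Catalan numbers
\begin{equation}\label{E_FC}
t_k(\infty)=\frac1{(h-1)k+1}\binom{hk}k=\Theta(k^{-3/2}\alpha^k).
\end{equation}
By \eqref{E_F}, for $0<x\le1/\alpha$, $F_\infty(x)$ is the least positive root
of $\rho=1+x\rho^h$. In particular, $F_\infty(1/\alpha)=h/(h-1)\le3/2$.

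The graph $T$ and the edge $e$ determine the steps. Indeed, the cells of the
steps form the cactus $\cl T$. If its incidence tree is rooted at $e$, then the
output of each step is the parent of its cell. The base consists of those
other edges of the cell that lie in $T$ or are outputs. Each step with a given
output is specified by $s$ new vertices and one of $s!\,\kappa$ bases.
Therefore, the number of tree witnesses for $e$ in $K_n$, of order $k$ and
height at most $\ell$, is
\begin{equation}\label{E_trees}
t_k(\ell)\,\kappa^k\,(n-u)(n-u-1)\cdots(n-u-sk+1).
\end{equation}

\begin{defn}
Let $T_1,\ldots,T_i$ be tree witnesses for edges of $K[Q]$. Suppose that no
vertex outside $Q$ lies in two of them, and that
$\sum_a|V(T_a)\cap Q|\le j$. A graph obtained from $\bigcup_aT_a$ by deleting
at most $j$ edges is a \emph{$j$-patchwork} on $Q$. Its \emph{size} is
$\sum_a|V(T_a)\setminus Q|$, and its \emph{height} is the largest height of the
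$T_a$.
\end{defn}

Call $(\ell,z)$ {\it admissible} if $1\le z\le2$ and
$F_\ell(z^s/\alpha)\le3$. The pair $(\infty,1)$ is admissible, and it is the
only one needed for Theorems~\ref{T_main} and~\ref{T_sub}.

\begin{lemma}\label{L_patch}
Let $(\ell,z)$ be admissible, $N\ge2$ and $j\ge1$. If $Q\subset[n]$ and
$|Q|,m\le N$, then there are at most
\[
N^{Cj}(\gamma n/z)^m
\]
$j$-patchworks on $Q$ in $K_n$ of size $m$ and height at most $\ell+1$.
\end{lemma}

\begin{proof}
There are at most $j$ tree witnesses, each with at most $2N$ vertices. So
their number, their target edges and their orders can be chosen in $N^{Cj}$
ways. The total order $k$ satisfies $m\le sk\le m+j$. By \eqref{E_F},
$F_{\ell+1}(z^s/\alpha)\le C$, so there are at most $C^j(\alpha/z^s)^k$ choices
for the shapes. At most $j$ of the $k\le N+j$ steps have new vertices in $Q$.
These steps, and their new vertices in $Q$, can be chosen in $N^{Cj}$ ways.

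Now complete the steps, working down from the roots. A step with no new vertex
in $Q$ has at most $\kappa n^s$ options. Any other step has at most $Cn^{s'}$,
where $s'$ is its number of new vertices outside $Q$. The product of these
bounds is at most $C^j\kappa^kn^m$. Finally, we delete at most $j$ out of at
most $j+hk$ edges, in $N^{Cj}$ ways. To conclude, note that
$(\alpha\kappa/z^s)^k=(\gamma/z)^{sk}\le C^j(\gamma/z)^m$.
\end{proof}

\subsection{General witnesses}

The next result is the key to the lower bound.

\begin{prop}\label{P_struct}
Let $W$ be a witness for $S$, with excess $\chi$ and height at most $\ell$.
Then there is a set $Q$, with $S\subset Q\subset V(W)$ and $|Q|\le C(\chi+1)$,
such that $W$ is a $C(\chi+1)$-patchwork on $Q$ of size $v(W)-|Q|$ and height
at most $\ell$. If $\chi=0$ and $|S|=u$, then $W$ is a tree witness for $S$ of
height at most $\ell$.
\end{prop}

\begin{proof}
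Fix a derivation showing that $W$ is a witness of height at most $\ell$, and
take the frame given by Lemma~\ref{L_frame}. By Lemma~\ref{L_closed}, every
used cell lies in $K[Q]$ or is a cell of a piece, and
\begin{equation}\label{E_private}
\begin{gathered}
\text{an edge of a piece $P$, other than an end, is not in $K[S]$,}\\
\text{and is in no used cell outside $P$.}
\end{gathered}
\end{equation}

{\bf Cells off the spine.}
For a piece with one end, let the spine be that end. For a cell $c$ off the
spine, let $f(c)$ be its neighbor in the incidence tree in the direction of
the spine. The {\it branch} of $c$ consists of $c$ and the cells that it
separates from the spine.

Suppose that $c$ is used, and consider the last used cell of its branch. An
edge supplied by this cell lies in $K[S]$, or is needed outside the branch. By
\eqref{E_private}, the only possibility is $f(c)$, and $c$ is the only cell of
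the branch that contains it. Therefore,
\begin{equation}\label{E_off}
\text{a used cell $c$ off the spine supplies $f(c)$ and nothing else.}
\end{equation}
In particular, no cell $c$ off the spine needs $f(c)$.

{\bf Cells on the spine.}
Consider a bridge, with spine $f_0,c_1,\ldots,c_m,f_m$. By \eqref{E_private}
and the last remark, $c_i$ can supply only $f_{i-1}$ and $f_i$. If it supplies
$f_i$ and $i<m$, then $c_{i+1}$ needs $f_i$, and so $c_{i+1}$ supplies
$f_{i+1}$ and nothing else. The same holds in the opposite direction.

In each bridge, absorb the first $c_i$ that supplies $f_i$ and the last $c_i$
that supplies $f_{i-1}$, where these exist. Then make the frame taut by
Lemma~\ref{L_absorb}(ii). The number of bridges was at most the weight, so the
weight is still at most $C(\chi+1)$. The spine of each new bridge is a segment
of an old spine that avoids the absorbed cells. So either none of its cells is
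used, or they all {\it point} to the same end, in the sense that each supplies
only its hinge on the side of that end. From now on we work with the new
frame. Since it is taut, \eqref{E_private} and \eqref{E_off} hold for it too.

{\bf The patchwork.}
Let $P$ be a piece with a used cell. If $P$ is a bridge, then some cell on its
spine is used. For otherwise, take a used cell $c$ as close to the spine as
possible. The edge $f(c)$ is not an end, and no cell needs it, contrary to
\eqref{E_off}.

Root the incidence tree of $P$ at the end $f$ to which the spine points, or at
the only end $f$. Each used cell of $P$ supplies its parent edge and nothing
else. Unless this edge is $f$, it is needed by some cell of $P$, which can
only be the cell above it. Hence the bases of the used cells of $P$ are the
steps of a tree witness $T_P$ for $f$, of height at most $\ell$. The edges of
$T_P$ are those that are needed, but not supplied, by cells of $P$. By
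\eqref{E_private}, we have $T_P\setminus K[Q]=(W\cap P)\setminus K[Q]$. The
only edge of $T_P$ that can lie in $K[Q]$ is the other end of a bridge. If $P$
has no used cell, then $W\cap P\subset K[Q]$.

Regard each edge of $W[Q]$ as a tree witness of order $0$. Together with the
$T_P$, this gives $i$ tree witnesses, say, each with at most $2u$ vertices in
$Q$. Let $\beta$ be the number of bridges. After removing at most $\beta$
edges, these tree witnesses partition $W$. A tree witness with $m$ vertices
outside $Q$ has at least $\lambda m+1$ edges. So
$|W|\ge\lambda(v(W)-|Q|)+i-\beta$, that is,
\[
i\le1+\chi+\lambda(|Q|-u)+\beta\le C(\chi+1).
\]
This proves the first claim. If $\chi=0$ and $|S|=u$, then $Q=S$ and
$\beta=0$, and so $i=1$.
\end{proof}

\subsection{Subgraphs of tree witnesses}

For the upper bound, we need to know how two tree witnesses can overlap. Let
$T$ be a tree witness for $e$, and let $U\subset V(T)$. A step $B$ with output
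$f$ is {\it inner} if $V(B)\subset U$. It is {\it outer} if $f\not\subset U$
and none of its new vertices is in $U$. Otherwise it is {\it mixed}. A child
of an inner step is inner or mixed, and a child of an outer step is outer or
mixed.

With $A=U\cap V(B)$, put
\[
\sigma(B)=\lambda|A\setminus f|+{\bf 1}_{f\subset U}-|B[A]| .
\]
By induction on the number of steps,
\begin{equation}\label{E_sigma}
\sum_B\sigma(B)=\lambda|U\setminus e|+{\bf 1}_{e\subset U}-|T[U]| .
\end{equation}
Inner and outer steps have $\sigma(B)=0$. We claim that mixed steps have
$\sigma(B)\ge1/s$. If $f\subset U$, this follows from \eqref{E_bal}, noting
that $B[A]$ is empty when $A=f$. If $f\not\subset U$ and $|A|<u$, then
$\sigma(B)\ge\lambda$. If $f\not\subset U$ and $|A|\ge u$, then
$|A\setminus f|\ge|A|-u+1$, so \eqref{E_bal} gives $\sigma(B)\ge\lambda-1>0$.

For $J\subset T$, put
\[
U_J=V(J)\cup e,\qquad d(J)=\lambda(|U_J|-u)+1-|J| .
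\]
Note that these do not depend on $T$. Taking $U=U_J$ in \eqref{E_sigma},
\begin{equation}\label{E_d}
d(J)=|T[U_J]\setminus J|+\sum_B\sigma(B).
\end{equation}

\begin{lemma}\label{L_overlap}
Let $T$ be a tree witness for $e$ with at most $N$ vertices, let $J\subset T$,
and put $d=d(J)$.
\begin{enumerate}[nolistsep,label={\rm(\roman*)}]
\item We have $d\ge0$, with equality only if $J=T$.
\item At most $N^{C(d+1)}$ subgraphs of $T$ have this value of $d$.
\item $T$ is the union of $J$ and a $C(d+1)$-patchwork on $U_J$, of size
$v(T)-|U_J|$ and of height at most that of $T$.
\item If $J\ne\emptyset$, then $|J|<\lambda v(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i)--(iii), take $U=U_J$. By \eqref{E_d}, $d\ge0$, there are at most $sd$
mixed steps, and $|T[U]\setminus J|\le d$. If $d=0$, then all steps are inner
and $J=T[U]=T$. This proves (i).

Suppose that we know the mixed steps and their vertices in $U$. Any other step
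is inner if its output lies in $U$, and outer if not. So we can recover $U$,
working down from the root. Then $J$ is determined by the omitted edges of
$T[U]$. This proves (ii).

For (iii), delete the inner steps from the rooted tree of steps. Each
remaining component defines a tree witness for the output of its top step.
This output lies in $U$, so the top step is mixed. Its other vertices in $U$
are new vertices of mixed steps. The steps that contain a given vertex outside
$U$ are connected and not inner, so that vertex belongs to exactly one
component. An edge of one of these tree witnesses that is not in $T$ is the
output of an inner step, and so belongs to a mixed step. We delete these
edges, of which there are at most $hsd$. The edges of $T$ that remain
uncovered lie in $T[U]$. We add those that are not in $J$ as tree witnesses of
order $0$.

For (iv), take $U=V(J)$ in \eqref{E_sigma}. If $e\subset U$, then
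$|J|\le\lambda(|U|-u)+1<\lambda|U|$. If $e\not\subset U$, then some step is
mixed, as otherwise all steps are outer and $U$ is a proper subset of $e$.
Hence $|J|<\lambda|U\setminus e|$.
\end{proof}

\section{Proofs of the main results}\label{S_proof}

Put $y=\gamma np^\lambda$. Let $G_0=\Gnp$, and obtain $G_{t+1}$ from $G_t$ by
adding the closure of every base in $G_t$. Then $G_\infty=\cl{\Gnp}$. If $H$ is
closed, $G_t$ is the graph after $t$ rounds.

\subsection{Below the threshold}

We choose witnesses as in \cite{BBM12}. List the bases in $G_\infty$ in the
order of the first $G_t$ that contains them, breaking ties arbitrarily. For
$e\in G_0$, put $W_e=\{e\}$ and $\cD_e=\emptyset$. For
$e\in G_t\setminus G_{t-1}$, let $B_e\subset G_{t-1}$ be the first base in the
list whose closure contains $e$, and put
\[
W_e=\bigcup_{f\in B_e}W_f,\qquad\cD_e=\{B_e\}\cup\bigcup_{f\in B_e}\cD_f .
\]
Taken in the order of the list, $\cD_e$ is a derivation of $e$ from $W_e$, in
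which each needed edge $f\notin G_0$ is supplied by $\cl{B_f}$. It shows that
$W_e\subset G_0$ is a witness for $e$, of height at most $t$. In the same way,
if $K[S]\subset G_\infty$ and $|S|>r$, then $\bigcup_{e\in K[S]}W_e$ is a
witness for $S$.

\begin{prop}\label{P_lower}
There is a $\delta_0>0$ with the following property. If $(\ell,z)$ is
admissible and $y\le(1-n^{-\delta_0})z$, then
\[
\E|G_\ell|\le\big(F_\ell(y^s/\alpha)+o(1)\big)\,p\binom nu+o(1).
\]
In particular, $G_\ell\ne K_n$ with high probability. If $\ell=\infty$, then
with high probability $G_\infty$ has no clique on more than $C$ vertices.
\end{prop}

\begin{proof}
Put $N=n^{3\delta_0}$ and fix an edge $e$. Let $E(v,\chi)$ be the expected
number of subgraphs of $G_0$, with $v$ vertices and excess $\chi$, that are
witnesses of height at most $\ell$ for some $S\supset e$. Here $\chi$ is a
non-negative multiple of $1/s$. In Proposition~\ref{P_struct}, there are at
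most $n^{q-u}$ choices for a set $Q$ of size $q\le C(\chi+1)$. So by
Lemma~\ref{L_patch}, for $v\le N$,
\begin{equation}\label{E_first}
E(v,\chi)\le N^{C(\chi+1)}(\gamma n/z)^{v-u}p^{\lambda(v-u)+1+\chi}
=N^{C(\chi+1)}p^{1+\chi}(y/z)^{v-u}.
\end{equation}
Since $p=O(n^{-1/\lambda})$, we can choose $\delta_0$ so that
$N^{C(\chi+1)+1}\le p^{-\chi/2}$ for all $\chi\ge1/s$ and all large $n$. Then,
for any $\chi_0\ge1/s$,
\begin{equation}\label{E_tail}
\sum_{v\le N}\sum_{\chi\ge\chi_0}E(v,\chi)=O(p^{1+\chi_0/2}).
\end{equation}

Next, we use the argument of Aizenman and Lebowitz \cite{AL88}. Let
${\mathcal B}$ be the event that $v(W_e)>n^{2\delta_0}$ for some
$e\in G_\ell$. An earliest such edge has $v(W_e)\le hn^{2\delta_0}\le N$. So
by \eqref{E_first},
\[
\P({\mathcal B})\le n^{C}(1-n^{-\delta_0})^{n^{2\delta_0}-u}=o(n^{-u}).
\]
Outside ${\mathcal B}$, every edge of $G_\ell$ has a witness in $G_0$ of height
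at most $\ell$ with at most $N$ vertices. Those of excess $0$ are tree
witnesses, by Proposition~\ref{P_struct}. By \eqref{E_trees}, their expected
number, for a given edge, is at most $pF_\ell(y^s/\alpha)\le3p$. The others
contribute $o(p)$, by \eqref{E_tail}. This proves the bound on $\E|G_\ell|$,
and Markov's inequality gives the second claim.

Finally, let $\ell=\infty$ and fix $q>r$. Outside ${\mathcal B}$, a clique on
$q$ vertices has a witness in $G_0$ with at most $q^un^{2\delta_0}\le N$
vertices. By Proposition~\ref{P_struct}, its excess is at least
$\chi_0=q/C-1$. By \eqref{E_tail}, the expected number of such witnesses is
$O(n^up^{\chi_0/2})$, which tends to $0$ if $q$ is a large enough constant.
\end{proof}

\subsection{Above the threshold}

We use Janson's inequality \cite[Theorem 2.14]{JLR00}. Let $\cT$ be a family
of subgraphs of $K_n$, and put
\[
\mu=\sum_{T\in\cT}p^{|T|},\qquad
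\bar\Delta=\sum_{T,T'\in\cT:\ T\cap T'\ne\emptyset}p^{|T\cup T'|}.
\]
Then $\Gnp$ contains no member of $\cT$ with probability at most
$\exp(-\mu^2/(2\bar\Delta))$. Following Lubetzky and Peled \cite{LP23}, we
apply this to tree witnesses whose main branches have equal order.

\begin{prop}\label{P_upper}
There is a $\delta_1>0$ with the following property. Let $(\ell,z)$ be
admissible and $z\le y\le2$. Suppose that some $k\le n^{\delta_1}$ satisfies
\[
t_k(\ell)(z^s/\alpha)^k\ge k^{-2}\qquad\text{and}\qquad k\log(y/z)\gg\log n .
\]
Then $G_{\ell+1}=K_n$ with high probability.
\end{prop}

\begin{proof}
Fix an edge $e$. Let $\cT$ be the family of tree witnesses for $e$ whose first
step $B$ forms a copy of $H$ with $e$, and in which each edge of $B$ is
replaced by a tree witness of order $k$ and height at most $\ell$. If $G_0$
contains a member of $\cT$, then $e\in G_{\ell+1}$. Each member has
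$N=u+s(1+hk)$ vertices, and we may assume that $N^2=o(n)$. Counting as in
\eqref{E_trees},
\begin{equation}\label{E_mu}
\mu\ge N^{-C}p\,(y/z)^{N-u}.
\end{equation}

Let $T\in\cT$ and $\emptyset\ne J\subset T$. We claim that
\begin{equation}\label{E_alt}
d(J)\ge1+1/s\qquad\text{or}\qquad|U_J|\ge k .
\end{equation}
Suppose that $|U_J|<k$, and consider \eqref{E_d}. If the first step $B$ is
inner, then each of the $h$ main branches contains a mixed step, as otherwise
all of its steps would be inner. So $d(J)\ge h/s>1$. If $B$ is not inner, let
$A=U_J\cap V(B)$. If $A\ne e$, then (T1), applied to $B\cup\{e\}$, gives
$\sigma(B)>1$. If $A=e$, then $\sigma(B)=1$. In this case some other step is
mixed, as otherwise all other steps are outer, $U_J=e$ and $J=\emptyset$. This
proves \eqref{E_alt}.

Consider the $T'\in\cT$ with $T\cap T'=J$, and put $d=d(J)$. Each has
$|T'\setminus T|=\lambda(N-|U_J|)+d$. We apply Lemma~\ref{L_overlap}(iii) to
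$T'$, and then Lemma~\ref{L_patch} and \eqref{E_mu}, to obtain
\begin{align*}
\sum_{T'\in\cT:\ T\cap T'=J}p^{|T'\setminus T|}
&\le N^{C(d+1)}p^d(y/z)^{N-|U_J|}\\
&\le\mu\,N^{C(d+1)}p^{d-1}(y/z)^{u-|U_J|}.
\end{align*}
Now sum over $J$, using Lemma~\ref{L_overlap}(ii) and
$p=\Theta(n^{-1/\lambda})$. If $\delta_1$ is small, the terms with
$d\ge1+1/s$ contribute $O(\mu p^{1/(2s)})$. By \eqref{E_alt}, the others
contribute at most $\mu N^Cp^{-1}(y/z)^{u-k}$, which is smaller than $\mu$ by
more than any power of $n$. Hence $\bar\Delta=O(\mu^2p^{1/(2s)})$, and
$\P(e\notin G_{\ell+1})\le\exp(-n^{\Omega(1)})$. A union bound over $e$
completes the proof.
\end{proof}

\subsection{Conclusion}

Fix any $0<\delta\le\min\{\delta_0,\delta_1\}/3$.

\begin{proof}[Proof of Theorem~\ref{T_main}]
Take $(\ell,z)=(\infty,1)$. The first case follows from
Proposition~\ref{P_lower}. In the second, we may assume by monotonicity that
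$y=1+n^{-\delta}$. By \eqref{E_FC}, Proposition~\ref{P_upper} applies with
$k=\lceil n^{2\delta}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_sub}]
Put $M=p\binom nu$, and recall that $\rho=F_\infty(y_0^s/\alpha)$.
Proposition~\ref{P_lower} gives the claim about cliques, and shows that
$\E|G_\infty|\le(\rho+o(1))M$. So it is enough to show that, for every
$\eta>0$, $|G_\infty|\ge(\rho-\eta)M$ with high probability.

Fix $k$. Let $X_e$ be the number of tree witnesses for $e$ in $G_0$ of order at
most $k$, and let $X=\sum_eX_e$. By \eqref{E_trees}, $\E X/M$ tends to
$\sum_{i\le k}t_i(\infty)(y_0^s/\alpha)^i$, which exceeds $\rho-\eta/2$ if $k$
is large. The variance of $X$ is $O(M^2/\min_Jn^{v(J)}p^{|J|})$, where $J$
ranges over non-empty subgraphs of these tree witnesses. By
Lemma~\ref{L_overlap}(iv), this is $o(M^2)$. Two distinct tree witnesses for
$e$ meet in a graph $J$ with $d(J)\ge1/s$, by Lemma~\ref{L_overlap}(i).
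Therefore $\E X_e(X_e-1)=O(p^{1+1/s})$. Since
$|G_\infty|\ge X-\sum_eX_e(X_e-1)$, the result follows from the inequalities
of Chebyshev and Markov.
\end{proof}

For Theorem~\ref{T_time}, we need the growth rate of shapes of bounded height.
This is a matter of calculus, which we defer to Appendix~\ref{A_height}.

\begin{lemma}\label{L_height}
For all large $\ell$, there is an admissible pair $(\ell,z_\ell)$ with
\[
z_\ell-1\sim\frac{2\pi^2h}{(h-1)s\,\ell^2},
\]
and some $k\in[\ell^{5/2},\ell^4]$ with
$t_k(\ell)(z_\ell^s/\alpha)^k\ge k^{-2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T_time}]
Put $\tau=\pi\sqrt{2h/((h-1)s\eps)}$ and fix $\eta\in(0,1)$. If
$\ell=\lceil(1\pm\eta)\tau\rceil$, then $z_\ell-1\sim\eps/(1\pm\eta)^2$. With
the minus sign, $y/z_\ell=1-\Omega(\eps)\le1-n^{-\delta_0}$. So
$G_\ell\ne K_n$ with high probability, by Proposition~\ref{P_lower}. With the
plus sign, $y/z_\ell=1+\Omega(\eps)$. The $k$ in Lemma~\ref{L_height} then
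satisfies $k=O(\eps^{-2})\le n^{\delta_1}$ and
$k\log(y/z_\ell)=\Omega(\eps^{-1/4})\gg\log n$. So $G_{\ell+1}=K_n$ with high
probability, by Proposition~\ref{P_upper}.
\end{proof}

\appendix

\section{Examples of tame graphs}\label{A_tame}

\begin{lemma}\label{L_T2}
Suppose that $u=2$ and $H$ satisfies {\rm(T1)}. If $H$ is $4$-connected or
closed, then it is tame.
\end{lemma}

\begin{proof}
Let a cell $c$ be glued to $X$ along $e$, and suppose that a base
$B\subset X\cup c$ lies in neither. Then $B$ has vertices in both
$V(c)\setminus e$ and $V(X)\setminus e$, and these are separated by the
vertices of $e$. This is impossible if $H$ is $4$-connected, since then $B$ is
$3$-connected.

Suppose that $H$ is closed, so that $c$ is a copy of $H$. Put
$A_1=V(B)\cap V(c)$ and $A_2=V(B)\cap V(X)$. By (T1), all degrees in $B$ are at
least $2$, so $3\le|A_i|<r$. If $|A_1\cap A_2|\le1$, then (T1) gives
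$h<\lambda(r-3)+2<h$, a contradiction. Otherwise $A_1\cap A_2=e$, and
$B\subset(c[A_1]\setminus\{e\})\cup B[A_2]$. Applying (T1) to both $c$ and $B$,
\[
h<\lambda(|A_1|-2)+\lambda(|A_2|-2)+1=\lambda(r-2)+1=h,
\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_ex}]
The inequality in (T1) holds for $A$ if and only if
\begin{equation}\label{E_comp}
\text{more than $\lambda j+1$ edges meet the complement of $A$, where $j=r-|A|$.}
\end{equation}
When $u=2$, it also holds whenever $|A|+1<2\lambda$, since
$\binom{|A|}2-1=(|A|-2)(|A|+1)/2$.

(i) Let $H$ be uniformly random. With probability tending to $1$, we have
$\lambda=(1/4+o(1))r$, and any two vertices have at least four common
neighbors, so that $H$ is $4$-connected. Sets $A$ with $|A|\le r/3$ then have
$|A|+1<2\lambda$. By Chernoff's bound, a given set of $j\le2r/3$ vertices
meets at least $0.3jr$ edges, except with probability $e^{-\Omega(jr)}$. A
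union bound gives \eqref{E_comp} for all other $A$. (That $H$ is strictly
balanced was shown in \cite{BKK24}.) So $H$ is tame.

A permutation $\varphi$ that moves $j\ge2$ vertices moves at least $j(r-2)/2$
pairs. So there are at least $j(r-2)/6$ disjoint couples $\{f,\varphi(f)\}$ of
distinct pairs. Independently, each contains exactly one edge of $H$ with
probability $1/2$. Hence $H$ and $\varphi(H)$ differ in at most two pairs with
probability $e^{-\Omega(jr)}$. There are at most $r^j$ such $\varphi$. So, with
probability tending to $1$, $H$ has no non-trivial automorphism, and no other
copy of $H$ is obtained by moving one edge. Then $H$ is closed and
$\kappa=2(h+1)$.

(ii) Any two vertices lie in $\binom{r-2}{u-2}\ge2$ edges of $H$. So any two
vertices of a base lie in a common edge, which gives (T2). Since
$\binom ru-2\ge r-2>s$, we have $\lambda>1$. If $s=1$, there is nothing more to
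check. If $s\ge2$, then by the convexity of $a\mapsto\binom au$ it is enough to
verify \eqref{E_comp} for $j=1$. This amounts to
$\binom{r-1}{u-1}(s-r/u)>s-2$, which holds since $\binom{r-1}{u-1}\ge4$ and
$s-r/u\ge2s/3-1$.

(iii) Here $r\ge5$ and $\lambda>(r+4)/4$. Non-adjacent vertices have more than
four common neighbors, so $H$ is $4$-connected. If $|A|+1\ge2\lambda$, then
$j-1\le r-2\lambda$. The number of edges that meet the complement of $A$ then
exceeds
\[
j(r/2+1)-\binom j2\ge j(\lambda+1)\ge\lambda j+1 .
\]

(iv) Adding an edge to $K_{a,b}$ and removing another leaves a triangle, so
$K_{a,b}$ is closed. Clearly $\lambda=(ab-2)/(a+b-2)>1$. A set with $a',b'\ge1$
vertices in the two classes has
\[
\frac{a'b'-1}{a'+b'-2}=1+\frac{(a'-1)(b'-1)}{a'+b'-2},
\]
which is non-decreasing in $a'$ and $b'$. So it is enough to verify
\eqref{E_comp} for $j=1$. This reads $a>\lambda+1$, that is, $b<a^2-3a+4$.

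(v) Moving one edge destroys regularity, so $H$ is closed. We have
$\lambda=d/2+(d-2)/(r-2)>1$. Condition \eqref{E_comp} says that the cut defined
by $A$ has more than $2+2(d-2)j/(r-2)$ edges. This quantity is less than $d$
when $j=1$, and less than $2d-2$ when $2\le j\le r-3$.
\end{proof}

\section{Shapes of bounded height}\label{A_height}

The recursion \eqref{E_F} passes slowly through a bottleneck when $x$ is just
above $1/\alpha$. Estimates of this kind are classical; see, e.g.,
\cite{FO82}.

\begin{proof}[Proof of Lemma~\ref{L_height}]
Define $x_2<x_3<x_4$ by $F_\ell(x_a)=a$. All three exceed $1/\alpha$, since
$\rho_*=F_\infty(1/\alpha)=h/(h-1)<2$. Let $x=(1+\theta)/\alpha\in[x_2,x_4]$.
All estimates below are uniform in $x$, as $\ell\to\infty$. Put
\[
\Phi(\rho)=1+x\rho^h,\qquad g(\rho)=\Phi(\rho)-\rho,\qquad
\rho_i=F_i(x),\qquad\Delta_i=\rho_{i+1}-\rho_i=g(\rho_i).
\]
When $\theta=0$, the convex function $g$ has a double zero at $\rho_*$. Hence
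$g\ge\theta/\alpha$ on $[1,4]$, and since $\rho_\ell\le4$, we have
$\theta\to0$. Moreover, $g(\rho)=\Theta(\theta+(\rho-\rho_*)^2)$ on $[1,4]$.
For fixed small $\eta>0$ and $|\rho-\rho_*|\le\eta$, we have $g'(\rho)=O(\eta)$
and
\[
g(\rho)=(1+O(\eta))\left(\frac\theta{h-1}
+\frac{(h-1)^2}{2h}(\rho-\rho_*)^2\right).
\]

Only $O_\eta(1)$ of $\rho_0,\ldots,\rho_\ell$ lie outside this window. Since
$\Phi$ is increasing, the sequence enters the window below $\rho_*-\eta/2$.
Inside it, $\int_{\rho_i}^{\rho_{i+1}}d\rho/g(\rho)=1+O(\eta)$. Summing over
$i$, and then letting $\eta\to0$, we find that
\begin{equation}\label{E_pass}
\ell\sim\pi\sqrt{\frac{2h}{(h-1)\theta}} .
\end{equation}
So $z_\ell=(\alpha x_3)^{1/s}$ has the stated asymptotics, and
$(\ell,z_\ell)$ is admissible. Similarly, $\Theta(\ell)$ of the $\rho_i$ are
within $\sqrt\theta$ of $\rho_*$. For these $\Delta_i=O(\ell^{-2})$, whereas
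$\Delta_i=\Omega(\ell^{-2})$ for all $i\le\ell$.

Differentiating \eqref{E_F},
\[
F_\ell'(x)=\sum_{i<\ell}\rho_i^h\prod_{i<j<\ell}\Phi'(\rho_j).
\]
By convexity,
$\Delta_j/\Delta_{j-1}\le\Phi'(\rho_j)\le\Delta_{j+1}/\Delta_j$. So the product
lies between $\Delta_{\ell-1}/\Delta_i$ and $\Delta_\ell/\Delta_{i+1}$. Since
$\rho_\ell\in[2,4]$, both $\Delta_\ell$ and $\Delta_{\ell-1}$ are $\Theta(1)$.
It follows that $F_\ell'=\Theta(\ell^3)$ on $[x_2,x_4]$, and so $x_3-x_2$ and
$x_4-x_3$ are $\Theta(\ell^{-3})$.

In the sum $F_\ell(x_3)=3$, the terms with $k<\ell^{5/2}$ therefore contribute
at most $2(x_3/x_2)^{\ell^{5/2}}=2+o(1)$. Those with $k>\ell^4$ contribute at
most $4(x_3/x_4)^{\ell^4}=o(1)$. Hence some $k\in[\ell^{5/2},\ell^4]$ has
$t_k(\ell)x_3^k\ge\ell^{-4}/2\ge k^{-2}$.
\end{proof}

\end{document}
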